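\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\mF{{\mathbb F}}
\def\mZ{{\mathbb Z}}
\def\mP{{\mathbb P}}
\def\wh{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Structure of S-rings over $\mZ_p\times\mZ_p$]{Wielandt modifications and the structure of S-rings over $\mZ_p\times\mZ_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wielandt refuted Schur's conjecture by means of Schur rings (S-rings) over the group $G=\mZ_p\times\mZ_p$. We turn his construction into an operation on arbitrary S-rings over $G$ and prove an analog of the Leung--Man theorem for this group: every S-ring over $G$ arises by this operation either from a cyclotomic S-ring, or from an S-ring in which the number of basic sets, counted up to rational conjugacy, is bounded by an absolute constant. S-rings of the second kind cannot be dispensed with when $p\equiv1\pmod 3$ and $p\ge37$. It follows that Schur's conjecture holds for the S-rings over $G$ of rank at least $30p$, and that the number of all S-rings over $G$ is asymptotic to the $(p+1)$st Bell number.
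\end{abstract}
\maketitle

\section{Introduction}

Take a partition of a finite group $G$ in which the identity forms a class and the inverse of a class is a class. If the class sums span a subring $\cA$ of $\mZ G$, then $\cA$ is called an {\it S-ring} over $G$. The classes are its {\it basic sets}, and their number is its {\it rank}. The orbits of a point stabilizer in a permutation group containing the regular group $G$ form such a partition, and the resulting S-rings are called {\it schurian}. Among them are the {\it cyclotomic} S-rings $\cyc(K,G)$, whose basic sets are the orbits of a group $K$ of automorphisms of $G$. Schur expected all S-rings to be schurian. Since this is false, one wants to know how the other S-rings arise.

For cyclic groups this is well understood. By the Leung--Man theorem~\cite{LM}, two kinds of products generate all S-rings from the cyclotomic ones and those of rank~$2$. Evdokimov and Ponomarenko~\cite{EP} determined which of the results are schurian. The abelian groups over which every S-ring is schurian have now been classified as well~\cite{Ry}.

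No comparable theory has been available for the groups on which the conjecture first failed, namely $G=\mZ_p\times\mZ_p$ with $p\ge5$ prime. Wielandt's counterexamples \cite[Theorem~26.4]{Wi64} rest on the fact that every partition of the set of $p+1$ subgroups of order $p$ defines an S-ring. A large supply of non-schurian S-rings of this form is exhibited in~\cite{HHP}. All S-rings over $G$ are known by computer for $p\le 7$, see~\cite{Z}. The closest work to ours is that of Burkett and Lewis~\cite{BL}. In the equivalent language of supercharacter theories, they treat special cases, such as S-rings with a nontrivial one-element basic set, and make conjectures for general~$p$. In this paper we prove a structure theorem for arbitrary S-rings over $G$.

From now on $G=\mF_p^2$, and $P$ is the set of its subgroups of order $p$, called {\it lines}. Let $X\ne\{0\}$ be a basic set of an S-ring $\cA$ over $G$. The set $D$ of lines meeting $X$ is called a {\it block} of $\cA$. By Schur's theorem on multipliers, the blocks partition $P$, and the basic sets over $D$ are the rational conjugates $\lambda X$, $\lambda\in\mF_p^*$. Their number $m(D)$ is the {\it index} of $D$. The block is {\it split} if $m(D)>1$. Wielandt's S-rings are those without split blocks; they are also called {\it rational}.

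The determinant identifies $G$ with its character group, so the dual S-ring $\wh\cA$ is again an S-ring over $G$. It has the same blocks as $\cA$. We say that a line is {\it free} if its block is split neither in $\cA$ nor in $\wh\cA$.

\begin{definition}
A Wielandt modification of $\cA$ is obtained by replacing the blocks that consist of free lines with an arbitrary partition of the set of free lines. The new blocks have index~$1$, and the basic sets over all other blocks are retained.
\end{definition}

The result is always an S-ring (Lemma~\ref{mod}). In $\cyc(K,G)$, a line $L$ is free exactly when its stabilizer in $K$ is transitive on the nonzero elements of both $L$ and $G/L$. Thus the group of all scalars gives Wielandt's original S-rings. Our main result says that this single operation plays for $G$ the role of the two products in the Leung--Man theorem.

\begin{theorem}\label{main}
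There is an absolute constant $c$ such that for every prime $p$, every S-ring over $\mZ_p\times\mZ_p$ is a Wielandt modification either of a cyclotomic S-ring or of an S-ring with at most $c$ blocks.
\end{theorem}

Our value of $c$ is large, and we have not tried to optimize it. The core of the proof is the following explicit statement.

\begin{theorem}\label{thirty}
Let $\cA$ be an S-ring over $\mZ_p\times\mZ_p$. If some prime divides the indices of at least $30$ blocks, then $\cA$ is a Wielandt modification of a cyclotomic S-ring.
\end{theorem}

It is natural to suspect that the second alternative in Theorem~\ref{main} is an artifact of the method. This is not so.

\begin{theorem}\label{exotic}
For every prime $p\ge37$ with $p\equiv1\pmod3$, there is an S-ring of rank at most~$5$ over $\mZ_p\times\mZ_p$ that is not a Wielandt modification of any cyclotomic S-ring.
\end{theorem}

We do not list the S-rings with boundedly many blocks, so Theorem~\ref{main} stops short of a complete classification. By Lemma~\ref{cubic}, such a list would have to include all binary forms of degree $2(p-1)/3$ whose values on $G\setminus\{0\}$ are cube roots of unity. This is a problem on polynomials with few values, of the kind studied in~\cite{Bi}. The two consequences below do not depend on it.

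\begin{corollary}\label{rank}
Every S-ring of rank at least $30p$ over $\mZ_p\times\mZ_p$ is cyclotomic, and hence schurian.
\end{corollary}

The order of this bound is correct. For $p\ge5$, the rational S-ring with one block of two lines and $p-1$ blocks of one line has rank $p+1$. It is not cyclotomic, because a linear map fixing three lines is a scalar.

\begin{corollary}\label{count}
As $p\to\infty$, there are at most $p^{5p/6+o(p)}$ non-rational S-rings over $\mZ_p\times\mZ_p$. In particular, the number of all S-rings over this group is asymptotic to the Bell number $B_{p+1}$.
\end{corollary}

Let us outline the proof of Theorem~\ref{thirty}. As in Wielandt's treatment of permutation groups of degree $p^2$ in~\cite{Wi69}, we look at polynomials over $\mF_p$ that are constant on the basic sets. Here no group is available to supply such polynomials. They come instead from duality, through a dimension formula of Riemann--Roch type (Theorem~\ref{RR}). The formula forces the product of two spaces of forms to be as small as possible, so that the blocks lie in the fibers of one rational function. Counting zeros of two auxiliary expressions, we show that this function is the quotient map by a subgroup of $\PGL_2(p)$ (Theorem~\ref{orbits}). Finally, this subgroup is lifted to $\GL_2(p)$.

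Section~\ref{s2} contains the background and the basic property of modifications. Invariant forms are studied in Section~\ref{s3}, and the group is constructed in Section~\ref{s4}. Theorem~\ref{thirty} is proved in Section~\ref{s5}, Theorem~\ref{main} and the corollaries in Section~\ref{s6}, and Theorem~\ref{exotic} in Section~\ref{s7}. All statements are trivial for $p\le3$, so we assume that $p\ge5$.

\medskip
{\bf Notation.}
The algebraic closure of $\mF_p$ is denoted by $k$. We identify $P$ with $\mP^1(\mF_p)\subset\mP^1(k)$ and fix a nonzero vector $v_L$ in each $L\in P$.

The determinant of two vectors $v,w\in G$ is denoted by $[v,w]$.

A {\it form} is a homogeneous polynomial in two variables. For spaces $S,S'$ of forms, $SS'$ is the span of all products.

The {\it degree} of a rational function on $\mP^1(k)$ is the number of its poles, counted with multiplicities.

The indicator function of a set $X$ is denoted by $1_X$.

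\section{S-rings over the plane}\label{s2}

\subsection{Blocks.}
Let $\cA$ be an S-ring over $G$. Schur's theorem on multipliers \cite[Theorem~23.9]{Wi64} states that $\lambda X$ is a basic set for every basic set $X$ and every $\lambda\in\mF_p^*$. So if $X$ lies over the block $D$, then the stabilizer of $X$ in $\mF_p^*$ has index $m(D)$, and $X$ meets each line of $D$ in one orbit of this stabilizer.

Denote by $M(\cA)$ the space of complex functions on $G$ that are constant on the basic sets. Then
$$
M(\cA)=M_0(\cA)\oplus M'(\cA),
$$
where $M_0$ consists of the $\mF_p^*$-invariant functions, and $M'$ of those with zero sum on every orbit of $\mF_p^*$. The space $M_0(\cA)$ is spanned by $1_{\{0\}}$ and the functions $\sum_{L\in D}1_L$, one for each block $D$. The space $M'(\cA)$ depends only on the basic sets over the split blocks. Conversely, it determines the split blocks: they are the minimal sets of lines that support a nonzero element of $M'(\cA)$.

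\subsection{Duality.}
Set $\zeta=e^{2\pi i/p}$ and define the Fourier transform by
$$
\wh f(w)=\sum_{v\in G}f(v)\zeta^{[v,w]}.
$$
It takes convolution to pointwise multiplication. Therefore a partition of $G$ that contains $\{0\}$ and is invariant under negation defines an S-ring if and only if the transform of its function space is closed under pointwise multiplication. In this case the transform of $M(\cA)$ is $M(\wh\cA)$, where $\wh\cA$ is the dual S-ring, and the dual of $\wh\cA$ is $\cA$; see \cite[Section~2.6]{BI}.

The transform of $1_L$ is $p1_L$, and that of $1_{\{0\}}$ is $\sum_{L\in P}1_L-p1_{\{0\}}$. Thus the space $M_0$ attached to any partition of $P$ is mapped onto itself. In particular, $\cA$ and $\wh\cA$ have the same blocks.

The dual of $\cyc(K,G)$ is the cyclotomic S-ring of the group $\{\gamma/\det\gamma:\gamma\in K\}$. This gives the description of its free lines stated in the Introduction.

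\begin{lemma}\label{mod}
The Wielandt modifications of $\cA$ are exactly the S-rings that have the same split blocks as $\cA$ and the same basic sets over them.
\end{lemma}

\begin{proof}
The function space of a modification is $M_0\oplus M'(\cA)$, where $M_0$ is attached to the new partition of $P$. Its transform is $M_0\oplus M'(\wh\cA)$. Since no split block of $\wh\cA$ was changed, this is the function space of a partition of $G$. So it is closed under multiplication, and the modification is an S-ring.

Conversely, let $\cB$ be an S-ring as in the statement. Then $M'(\cB)=M'(\cA)$, and hence $M'(\wh\cB)=M'(\wh\cA)$. So the two duals also have the same split blocks. Thus $\cB$ differs from $\cA$ only in the partition of the free lines.
\end{proof}

\section{Invariant forms}\label{s3}

\subsection{Types.}
A {\it type} is an integer $j$ with $1\le j\le p-2$. Its {\it order} is its additive order modulo $p-1$, and we set $j^*=p-1-j$. Let $\cF_j$ be the $(p+1)$-dimensional space of functions $f:G\to\mF_p$ with $f(\lambda v)=\lambda^jf(v)$. Counting roots, we see that
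\begin{equation}\label{supp}
\text{a nonzero form of degree $j\le p-1$ is nonzero on at least $p+1-j$ lines.}
\end{equation}
So such forms can be identified with functions on $G$. The forms of degree $j$ over $\mF_p$ make up a subspace $\cP_j\subset\cF_j$ of dimension $j+1$.

A polynomial of degree less than $2(p-1)$ has zero sum on $G$. Hence
\begin{equation}\label{zerosum}
\sum_{L\in P}\Phi(v_L)=0\quad\text{for every form $\Phi$ of degree $p-1$.}
\end{equation}
Consider the nondegenerate pairing $\langle f,g\rangle=\sum_Lf(v_L)g(v_L)$ of $\cF_j$ with $\cF_{j^*}$. By~\eqref{zerosum} and comparison of dimensions, $\cP_j$ is the annihilator of $\cP_{j^*}$. The binomial coefficients $\binom{j^*}{i}$ are prime to $p$, so $\cP_j$ is also the kernel of the map
$$
\overline T:\cF_j\to\cP_{j^*},\qquad \overline Tf(w)=\sum_{L\in P}f(v_L)[v_L,w]^{j^*}.
$$

This map is a reduction of the Fourier transform. Indeed, fix a prime $\mathfrak p$ over $p$ in the ring generated by the complex $(p-1)$st roots of unity. Let $\omega$ be the character of $\mF_p^*$ with $\omega(\lambda)\equiv\lambda\pmod{\mathfrak p}$, and set $\omega(0)=0$. A complex function $f$ has {\it type} $j$ if $f(\lambda v)=\omega(\lambda)^jf(v)$. Summing along each line, we get for such a function
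\begin{equation}\label{T}
\wh f=g_j\,Tf,\qquad Tf(w)=\sum_{L\in P}f(v_L)\,\omega([v_L,w])^{j^*},
\end{equation}
where $g_j$ is a Gauss sum, $|g_j|^2=p$.

\subsection{The dimension formula.}
Let $\cA$ be an S-ring over $G$. Denote by $I_j$ the set of blocks whose index is divisible by the order of $j$; clearly $I_j=I_{j^*}$. Choose a basic set $X_D$ over each block $D$. For $D\in I_j$, define $f_{D,j}\in\cF_j$ by $f_{D,j}(\lambda v)=\lambda^j$ for $v\in X_D$, and $f_{D,j}=0$ on the lines outside $D$. These functions form a basis of the space $U_j$ of all functions in $\cF_j$ that are constant on the basic sets. Similarly, the functions $\omega\circ f_{D,j}$ form a basis of the functions of type $j$ in $M(\cA)$. Set
$$
R_j=U_j\cap\cP_j,\qquad d_j=\dim U_j=|I_j|,\qquad r_j=\dim R_j.
$$
The same objects for $\wh\cA$ are marked with a hat.

\begin{theorem}\label{RR}
For every type $j$ the following statements hold:
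\begin{enumerate}
\item $\wh d_j=d_j$ and $r_j+\wh r_{j^*}\ge d_j$;
\item if $\cA$ has at least three blocks, then $r_j+r_{j^*}=d_j$, and $R_j$ is the annihilator of $R_{j^*}$ in $U_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{T}, the map $T$ takes the functions of type $j$ in $M(\cA)$ bijectively to those of type $j^*$ in $M(\wh\cA)$. So $d_j=\wh d_{j^*}=\wh d_j$. Reducing $T(\omega\circ f_{D,j})$ modulo $\mathfrak p$, we see that $\overline T$ maps $U_j$ into $\wh R_{j^*}$. Its kernel on $U_j$ is $R_j$, which proves~(1).

If there are at least three blocks, then $\langle f_{D,j},f_{D,j^*}\rangle=|D|$ is nonzero in $\mF_p$ for all $D\in I_j$. So the pairing of $U_j$ with $U_{j^*}$ is nondegenerate. Since $R_j$ and $R_{j^*}$ are orthogonal, $r_j+r_{j^*}\le d_j$. Likewise $\wh r_j+\wh r_{j^*}\le d_j$. By~(1), applied to $j$ and $j^*$, these four numbers add up to at least $2d_j$. Thus both inequalities are equalities, and~(2) follows.
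\end{proof}

\begin{corollary}\label{small}
Suppose that $\cA$ has at least three blocks. If some $a$ blocks in $I_j$ together contain at most $j+1$ lines, then $r_j\ge a$.
\end{corollary}

\begin{proof}
By~\eqref{supp}, no nonzero element of $R_{j^*}$ is supported on these blocks. So $r_{j^*}\le d_j-a$.
\end{proof}

\subsection{Products of spaces of forms.}
The next lemma is a known linear version of Vosper's theorem, cf.~\cite{BSZ}. We include a proof.

\begin{lemma}\label{vosper}
Let $S$ and $S'$ be nonzero $k$-spaces of forms, each of a fixed degree, of dimensions $r$ and $r'$. Then $\dim SS'\ge r+r'-1$. If equality holds and $r,r'\ge2$, then
$$
S=h\langle A,B\rangle^{r-1},\qquad S'=h'\langle A,B\rangle^{r'-1}
$$
for some forms $h,h'$ and coprime forms $A,B$ of the same positive degree.
\end{lemma}

\begin{proof}
Choose a point at which neither space vanishes identically, and replace $S$ by the hyperplane of forms vanishing there. This makes the product strictly smaller. The inequality follows by induction, and we see that equality is preserved by such a cut.

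In the case of equality, cut $S$ down to a space $g\langle A,B\rangle$ of dimension two, with $A,B$ coprime. Then $U=S'$ satisfies
\begin{equation}\label{pencil}
\dim(AU+BU)=\dim U+1.
\end{equation}
We claim that every such $U$ has the form $h'\langle A,B\rangle^{\dim U-1}$. This is clear if $\dim U=1$. Otherwise let $U'=\{u:Au,Bu\in U\}$. Then $AB\,U'=AU\cap BU$, so $\dim U'=\dim U-1$. By the inequality already proved, the subspace $AU'+BU'$ of $U$ equals $U$. Hence $U'$ satisfies~\eqref{pencil}, and the claim follows by induction.

Thus $S'$ has the required form. Cutting $S'$ in its turn leads to a multiple of the same space $\langle A,B\rangle$. So $S$ satisfies~\eqref{pencil} too.
\end{proof}

\section{Blocks as orbits}\label{s4}

For $\Gamma\le\PGL_2(p)$, denote by $\widetilde\Gamma$ its full preimage in $\GL_2(p)$.

\begin{theorem}\label{orbits}
Let $j$ be a type with $d=d_j\ge7$ and $r_j,r_{j^*}\ge2$. Let $E$ be the union of the blocks in $I_j$, and $Z=P\setminus E$. Then there is a group $\Gamma\le\PGL_2(p)$, of order $e$ say, such that
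\begin{enumerate}
\item $(d-2)e+2|Z|\le p-1$;
\item each block in $I_j$ is an orbit of $\Gamma$, and each regular orbit of $\Gamma$ on $P$ is a block in $I_j$;
\item $\Gamma$ has at most three non-regular orbits on $P$, and they contain at most $e+2$ lines in total;
\item some form $u\in kR_j$ has no zeros in $E$, and $(u\circ\gamma)/u$ has degree at most $e-1$ for all $\gamma\in\widetilde\Gamma$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{A rational function.}
Every element of $R_jR_{j^*}$ is a form of degree $p-1$. As a function on $P$ it is constant on the blocks, vanishes on $Z$, and has zero sum by~\eqref{zerosum}. Such functions make up a space of dimension $d-1$, and $d-1=r_j+r_{j^*}-1$ by Theorem~\ref{RR}. By Lemma~\ref{vosper}, all these functions belong to $R_jR_{j^*}$, and
$$
kR_j=h\langle A,B\rangle^{r_j-1},\qquad kR_{j^*}=h'\langle A,B\rangle^{r_{j^*}-1},\qquad kR_jR_{j^*}=H\langle A,B\rangle^{d-2},
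$$
where $H=hh'$. Let $e$ be the degree of $A$ and $B$. Choose this basis so that $B$ has no zeros in $E$, and set $t=A/B$.

Given two blocks in $I_j$, some function with zero sum is nonzero on the first one and zero on the second. It follows that $H$ has no zeros in $E$. Two lines of one block give the same evaluation functional on $H\langle A,B\rangle^{d-2}$, whereas lines of different blocks give non-proportional ones. So $t$ takes a constant value $c_D$ on each $D\in I_j$, and these values are distinct.

Both $h$ and $h'$ vanish on $Z$, and $\deg H=p-1-(d-2)e$. Therefore
\begin{equation}\label{size}
(d-2)e+2|Z|\le p-1,\qquad |E|\ge(d-2)e+2.
\end{equation}
In particular, $2e<p$, so $t$ is separable and tamely ramified. Let $e_z$ be its ramification index at $z\in\mP^1(k)$. Call the fibers $t^{-1}(c_D)$ {\it special}. Denote by $\sigma$ the sum of $e_z-1$ over $E$, and by $\rho$ the same sum over the points outside the special fibers. By the Riemann--Hurwitz formula, $\sigma+\rho\le2e-2$.

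\begin{lemma}\label{fibers}
Each $D\in I_j$ is a whole fiber of $t$, and $e_z$ is constant on $D$. For $z\in\mP^1(k)\setminus E$ we have $\ord_zH=e_z-1+1_P(z)$. In particular, $t$ is ramified at every point of $Z$.
\end{lemma}

\begin{proof}
If $\Phi$ is a form of degree $p-1$ in the coordinates $x,y$, then
$$
\eta(\Phi)=\Phi\cdot\frac{y\,dx-x\,dy}{xy^p-x^py}
$$
is a rational differential on $\mP^1$. Its order at $z$ is $\ord_z\Phi-1_P(z)$, and its residue at $L\in P$ is $\Phi(v_L)$. Define a rational function $\varphi$ by
$$
\eta(HB^{d-2})=\varphi\cdot\frac{dt}{\prod_{D\in I_j}(t-c_D)}.
$$
Comparing orders, we obtain
\begin{equation}\label{ordphi}
\ord_z\varphi=\ord_zH-1_P(z)+
\begin{cases}
1&\text{if $z$ is in a special fiber,}\\
1-e_z&\text{otherwise.}
\end{cases}
\end{equation}
Since $H$ vanishes on $Z$, it follows that $\varphi$ has no poles in the special fibers, that $\ord_z\varphi>-e_z$ everywhere, and that $\deg\varphi\le\rho$. Comparing residues, we see that $e_z\varphi(z)$ has the same value $b_D$ for all $z$ in a block $D\in I_j$.

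By linear algebra there are polynomials $a_0,a_1$ of degree at most $\lfloor d/2\rfloor$, not both zero, with $a_1(c_D)b_D=a_0(c_D)$ for all $D\in I_j$. The function $a_1(t)\varphi-a_0(t)$ has degree at most $\rho+\lfloor d/2\rfloor e$ and vanishes at all unramified points of $E$. By~\eqref{size}, the number of these points is at least
$$
(d-2)e+2-\sigma\ \ge\ (d-4)e+4+\rho\ >\ \rho+\lfloor d/2\rfloor e,
$$
because $d\ge7$. So this function is zero, and $\varphi\in k(t)$. A nonconstant element of $k(t)$ has order at most $-e_z$ at some point $z$. Hence $\varphi$ is a nonzero constant.

Thus $e_z$ is constant on each $D$, and the right-hand side of~\eqref{ordphi} is zero everywhere. In a special fiber this means that $z\in P$ and $H(z)\ne0$, that is, $z\in E$. Elsewhere it gives the stated formula. The last statement follows because $\ord_zH\ge2$ on $Z$.
\end{proof}

\subsection{The group.}
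By Lemma~\ref{fibers}, the function $t$ resembles the polynomials with minimal value sets of~\cite{CLMS}. The following argument is in the spirit of St\"ohr and Voloch~\cite{SV}.

\begin{lemma}\label{galois}
The function $t$ is the quotient map by a group $\Gamma\le\PGL_2(p)$ of order $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{fibers}, we have $\sigma+\rho=2e-2$ and
\begin{equation}\label{E}
|E|=de-\sigma=(d-2)e+2+\rho.
\end{equation}
Use the coordinate $s=x/y$ on $\mP^1$. Let $C$ be the smooth projective model of an irreducible component of the curve $t(s_1)=t(s_2)$, and let $g$ be its genus. The maps $s_1,s_2:C\to\mP^1$ have the same degree $n\le e$.

For a point $Q\in C$, denote its two images by $z_1,z_2$, and the ramification indices of $s_1,s_2$ at $Q$ by $\alpha_1,\alpha_2$. Since $t$ is tame, in suitable local parameters the curve has the equation $\tau_1^{e_{z_1}}=\tau_2^{e_{z_2}}$. So
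$$
\alpha_1=e_{z_2}/\gcd(e_{z_1},e_{z_2}),\qquad \alpha_2=e_{z_1}/\gcd(e_{z_1},e_{z_2}).
$$
If one of $z_1,z_2$ belongs to $E$, then both do, and $\alpha_1=\alpha_2=1$. Otherwise $\alpha_1\le e_{z_2}$. The Riemann--Hurwitz formula for $s_1$ therefore gives $2g-2\le n\rho-2n$.

Consider the following differential on $C$:
$$
\Theta=\frac{2\,ds_1}{s_1^p-s_1}-\frac{2\,ds_2}{s_2^p-s_2}-d\log\frac{ds_2}{ds_1}.
$$
It does not change if an element of $\PGL_2(p)$ is applied to $s_1$ or to $s_2$. This is clear for affine maps, while the substitution $s_1\mapsto1/s_1$ adds $2\,ds_1/s_1$ to the first term and subtracts it from the last; the case of $s_2$ is symmetric. So in studying $\Theta$ at $Q$ we may assume that $z_1$ and $z_2$ are finite. We find that all poles are simple, and the residue at $Q$ is
\begin{equation}\label{res}
\alpha_1\bigl(1-2\cdot1_P(z_1)\bigr)-\alpha_2\bigl(1-2\cdot1_P(z_2)\bigr).
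\end{equation}

Suppose that $z_1,z_2\in E$. We may assume that both are $0$, so that $s_2=as_1+bs_1^2+\cdots$ with $a\ne0$. Up to $O(s_1)$, the three terms of $\Theta/ds_1$ are
$$
-\frac2{s_1},\qquad \frac2{s_1}+\frac{2b}a,\qquad-\frac{2b}a.
$$
So $\Theta$ vanishes at all $n|E|$ points over $E$. If $z_1,z_2$ are outside $E$ and $t$ is unramified at both, then neither belongs to $P$ by Lemma~\ref{fibers}, and $\Theta$ is regular at $Q$. Hence $\Theta$ has at most $2n\rho$ poles.

If $\Theta\ne0$, it follows that $n|E|\le2g-2+2n\rho\le3n\rho-2n$. By~\eqref{E} this gives $(d-2)e+4\le2\rho\le4e-4$, which is false. Thus $\Theta=0$.

Now the integer~\eqref{res} is divisible by $p$ and has absolute value at most $2e<p$. So it is zero, and $\alpha_1=\alpha_2$. These numbers are coprime, hence equal to~$1$. Thus $s_1$ is everywhere unramified, and $n=1$. We have shown that every component of the curve is the graph of a fractional linear map preserving $t$. These maps form a group $\Gamma$ that is transitive on the generic fiber, so $|\Gamma|=e$ and $t$ is the quotient map. Since $\Gamma$ preserves the set $E\subset P$ and $|E|\ge3$, it lies in $\PGL_2(p)$.
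\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
Statement~(1) is~\eqref{size}, and~(2) follows from Lemmas~\ref{fibers} and~\ref{galois}. By the Riemann--Hurwitz formula, the sum of $e-|O|$ over the non-regular orbits $O$ on $\mP^1(k)$ equals $2e-2$. Each term is at least $e/2$, and~(3) follows.

Set $u=hB^{r_j-1}$. This form has no zeros in $E$. The divisor of $B$ is $\Gamma$-invariant. By Lemma~\ref{fibers}, and because $h'$ vanishes on $Z$, we have $0\le\ord_zh\le e_z-1$ for all $z$. So the order of $(u\circ\gamma)/u$ at $z$ is at most $e_z-1$ in absolute value. The sum of these absolute values is twice the degree, and it is at most $2e-2$. This proves~(4).
\end{proof}

\section{Proof of Theorem~\ref{thirty}}\label{s5}

Call a type {\it middle} if it lies between $(p-1)/4$ and $3(p-1)/4$ inclusive. For every prime power $q>1$ dividing $p-1$ there is a middle type $a(p-1)/q$ of order $q$. Indeed, take $a=(q-1)/2$ for odd $q$, $a=1$ for $q=2$, and $a=q/2-1$ otherwise.

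\subsection{One group for all types.}
By the hypothesis there is a middle type $j$ with $d_j\ge30$. The two smallest blocks in $I_j$ together contain at most $(p+1)/15\le(p-1)/4$ lines. So $r_j,r_{j^*}\ge2$ by Corollary~\ref{small}. Let $\Gamma$, $e$, $E$ and $Z$ be as in Theorem~\ref{orbits}. Then
\begin{equation}\label{28}
28e+2|Z|\le p-1,\qquad |Z|\le e+2.
\end{equation}

\begin{lemma}\label{same}
Let $i$ be a middle type with $|I_i\cap I_j|\ge7$. Then Theorem~\ref{orbits} applies to $i$, with the same group $\Gamma$.
\end{lemma}

\begin{proof}
Two common blocks contain at most $2e\le(p-1)/4$ lines. So $r_i,r_{i^*}\ge2$, and the theorem gives a group $\Gamma'$. Of the seven common blocks, at least one, say $D_1$, is a regular orbit for both groups. Hence $|\Gamma'|=e$. If $D_2$ is another common block, then for each of the two groups the quotient map can be taken to be a function with divisor $D_1-(e/|D_2|)D_2$. Therefore $\Gamma'=\Gamma$.
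\end{proof}

Let $q>1$ be a prime power dividing the index of some block, and let $i$ be a middle type of order $q$. By Theorem~\ref{RR}, one of $R_i,R_{i^*}$ is nonzero. By~\eqref{supp}, the blocks in $I_i$ contain at least $(p-1)/4+2$ lines. By~\eqref{28}, at least $7e+2-|Z|/2>6e$ of these lines lie in $E$. So $|I_i\cap I_j|\ge7$, and Lemma~\ref{same} applies.

As $q$ was arbitrary, we conclude that every split block is an orbit of $\Gamma$. Moreover, every regular orbit on $P$ is a block of index $m$, where $m$ is the least common multiple of all indices. There are at least $27$ regular orbits on $P$; denote their union by $E_0$. Set $N=(p-1)/m$. Then Lemma~\ref{same} applies to every middle type divisible by $N$.

\subsection{Lifting.}
Let $f$ be the sum of the functions $f_{D,N}$ over the blocks $D\subset E_0$. Its nonzero values are $m$th roots of unity. Given $\gamma\in\widetilde\Gamma$, the ratio $\kappa=(f\circ\gamma)/f$ is a function on $E_0$. We claim that it is constant.

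If $aN$ is a middle type, then over each $D\subset E_0$ the form $u$ of Theorem~\ref{orbits}(4) for this type is a nonzero multiple of $f^a$. So $\kappa^a$ is the restriction to $E_0$ of a rational function of degree at most $e-1$. Next, the interval $[m/4,3m/4]$ contains at least $\lfloor m/2\rfloor$ consecutive integers, and this number exceeds $a$ whenever $1\le a<m/4$. So every residue modulo $m$ lies in this interval or is a difference of two integers from it.

Thus for every $a$ the function $\kappa^a$ is the restriction of a rational function $\psi_a$ of degree at most $2e-2$, and we may take $\psi_m=1$. The function $\psi_a\psi_1/\psi_{a+1}$ has degree less than $6e$ and equals $1$ at $|E_0|\ge27e$ points. So it is identically~$1$. Hence $\psi_1^m=1$, which proves the claim.

We obtain a homomorphism $\theta$ from $\widetilde\Gamma$ to the group of $m$th roots of unity, such that $f\circ\gamma=\theta(\gamma)f$. On scalars it is given by $\lambda\mapsto\lambda^N$, so it is already surjective there. Therefore its kernel $K$ maps onto $\Gamma$ and contains the group of scalars of order $N$. The basic sets over a block $D\subset E_0$ are the level sets of $f$ over $D$. Consequently, they are orbits of $K$.

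\subsection{Non-regular orbits.}
Set $\cC=\cyc(K,G)$. Its blocks are the orbits of $\Gamma$, and their indices divide $m$. Let $i$ be a middle type divisible by $N$. We show that
\begin{equation}\label{UU}
U_i(\cA)=U_i(\cC).
\end{equation}Let $u$ be the form of Theorem~\ref{orbits}(4) for the type $i$. For $\gamma\in K$, the function $(u\circ\gamma)/u$ has degree less than $e$ and equals $1$ on $E_0$. So $u$ is $K$-invariant. Over each $D\in I_i(\cA)$ it is a nonzero multiple of $f_{D,i}$, and $D$ is an orbit of $\Gamma$. Hence $U_i(\cA)\subset U_i(\cC)$.

Now let $u_1\in R_i(\cC)$. Let $u_2$ be the function equal to $u_1$ over the blocks in $I_i(\cA)$, and to zero elsewhere. A $K$-invariant element of $\cF_i$ supported on one orbit of $\Gamma$ is unique up to a scalar, so $u_2\in U_i(\cA)$. For $u'\in R_{i^*}(\cA)$ we have $\langle u_2,u'\rangle=\langle u_1,u'\rangle=0$. By Theorem~\ref{RR}, it follows that $u_2\in R_i(\cA)$. The form $u_1-u_2$ is supported on at most $e+2<p+1-i$ lines, so it is zero.

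Thus $R_i(\cC)=R_i(\cA)$, and the same holds for $i^*$. By Theorem~\ref{RR}, the two spaces in~\eqref{UU} have the same dimension, and~\eqref{UU} follows.

Apply~\eqref{UU} to the middle types of all prime power orders dividing $m$. It shows that $\cA$ and $\cC$ have the same split blocks, with the same indices and, up to scalars, the same functions $f_{D,i}$. The basic sets over a split block $D$ are the joint level sets of these functions. By Lemma~\ref{mod}, the S-ring $\cA$ is a Wielandt modification of $\cC$.\qed

\section{Proof of Theorem~\ref{main} and the corollaries}\label{s6}

We need a bound for points on curves. An absolutely irreducible affine plane curve of degree $n<p$ over $\mF_p$ has at most
\begin{equation}\label{vol}
4n^{4/3}p^{2/3}+3p
\end{equation}
rational points. For $n>p^{1/4}$ the first term is a bound by a theorem of Voloch~\cite{Vo}, based on~\cite{SV}. For $n\le p^{1/4}$ the second term is a bound by Weil's theorem.

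\begin{lemma}\label{few}
If $d_j\le29$ for all types $j$, then $\cA$ has at most $c'$ split blocks, where $c'$ is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that there are at least three blocks. At most $29\cdot10^7$ blocks have index divisible by a prime less than $10^7$. At most $300$ blocks contain more than $(p-1)/200$ lines. So we may assume that some block has at most $(p-1)/200$ lines and index divisible by a prime $\ell\ge10^7$. We show that the total number of blocks is then bounded.

Set $N=(p-1)/\ell$ and $b=\lceil\ell/200\rceil$, so that $116b<\ell$. Let $b\le a\le4b$. By Corollary~\ref{small} we have $r_{aN}\ge1$. Also $r_{aN}\le1$, since otherwise the subspace $(R_{aN})^{29}$ of $R_{29aN}$ would have dimension at least $30$. Let $u_a$ span $R_{aN}$, and set $F=u_{b+1}/u_b$.

For $b\le a<2b$, the products $u_{a+1}u_b$ and $u_au_{b+1}$ lie in the same one-dimensional space. Hence $u_{2b}$ is proportional to $u_bF^b$. It is also proportional to $u_b^2$. So $F^b$ is proportional to $u_b$, and $F$ is a form of degree $N$ with the same zeros as $u_b$. It follows that $F\in R_N$.

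The form $F$ is nonzero on at least $p+1-N$ lines, which make up at most $29$ blocks. On all lines of such a block it takes the same nonzero values, each $N$ times. So some nonzero value is taken at no fewer than
$$
N(p+1-N)/29\ge Np/30
$$
points of $G$.

Let $g$ be the greatest common divisor of the multiplicities of the roots of $F$. Then $F$ is proportional to $F_0^g$, where $F_0$ is a form over $\mF_p$ of degree $n=N/g$ that is not a proper power over $k$. For some $\beta\in\mF_p^*$, the curve $F_0(x,y)=\beta$ has at least $np/30$ rational points. This curve is absolutely irreducible, being birational to the Kummer curve $y^n=\beta/F_0(s,1)$. Since $n/p<10^{-7}$, the bound~\eqref{vol} gives
$$
\frac1{30}\le4\Bigl(\frac np\Bigr)^{1/3}+\frac3n<\frac1{50}+\frac3n.
$$
So $n<225$. The form $F_0$ vanishes on every block outside $I_N$. Hence there are fewer than $225+29$ blocks.
\end{proof}

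\begin{proof}[Proof of Theorem~\ref{main}]
If $d_j\ge30$ for some type $j$, then Theorem~\ref{thirty} applies with any prime divisor of the order of $j$. Otherwise $\wh d_j=d_j\le29$ for all $j$. By Lemma~\ref{few}, at most $2c'$ blocks are split in $\cA$ or in $\wh\cA$. Merging all free lines into one block, we get an S-ring with at most $c=2c'+1$ blocks. By Lemma~\ref{mod}, the S-ring $\cA$ is a Wielandt modification of it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
The rank of $\cA$ is at most $p+2+\sum_jd_j$. So $d_j\ge30$ for some $j$, and $\cA$ is a Wielandt modification of some $\cyc(K,G)$.

Suppose that there is a free line. Then $|K|\ge p-1$. A nonidentity element of $K$ fixes at most $p$ vectors, so $K$ has at most $p+(p^2-p)/|K|\le2p$ orbits on $G$. Thus the rank of $\cA$ is at most $3p+1$, a contradiction. So there are no free lines, and $\cA=\cyc(K,G)$.
\end{proof}

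\begin{proof}[Proof of Corollary~\ref{count}]
The number of rational S-rings is $B_{p+1}=p^{p+o(p)}$, so it suffices to prove the first statement. Let $\cA$ be non-rational, with largest index $m$. By Theorem~\ref{RR}(1), the largest index of $\wh\cA$ is also $m$.

There is an integer prime to $m$ in $[m/6,5m/6]$: take $1$ if $m=2$, and otherwise the appropriate one of $(m-1)/2$, $m/2-1$ and $m/2-2$. So by Theorem~\ref{RR}(1), for one of $\cA$ and $\wh\cA$ there is a nonzero form $u\in R_j$, where $j\le5(p-1)/6$ is a type of order $m$. At the cost of a factor of $2$, assume that this holds for $\cA$. The form $u$ vanishes on $z\le j$ lines, including all free lines.

The group $\GL_2(p)$ has $p^{O(\log p)}$ subgroups. So at most $p^{O(\log p)}(p+1)^{5p/6}$ of the S-rings in question are modifications of cyclotomic ones.

Each of the others has at most $c'$ split blocks. These blocks, their indices, the type $j$ and the set of lines on which $u$ vanishes can be chosen in $p^{o(p)}$ ways. There are then at most $p^{j+1-z}$ choices for $u$. Where $u$ is nonzero the index is $m$, so the basic sets there are the level sets of $u$. For each of the remaining $z$ lines it suffices to specify its block if this block is not split, and a point of $X_D$ on the line otherwise. This can be done in at most $(p+1)^z$ ways. The product of these bounds is at most $p^{5p/6+o(p)}$.
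\end{proof}

\section{Proof of Theorem~\ref{exotic}}\label{s7}

Let $p\equiv1\pmod3$ and $N=(p-1)/3$. The following lemma combines divisibility with Parseval's identity, a standard device in the theory of difference sets.

\begin{lemma}\label{cubic}
Let $u$ be a nonzero form of degree $2N$ whose nonzero values on $G$ are cube roots of unity. Let $D$ be the set of lines on which $u$ is nonzero, and suppose that $|D|\not\equiv1\pmod3$. Then $\{0\}$ and the level sets of $u$ on $G\setminus\{0\}$ are the basic sets of an S-ring, in which $D$ is a block of index~$3$.
\end{lemma}

\begin{proof}
The values of $u$ lie in $\mF_p$, and hence so do its coefficients. The partition is invariant under negation. Its function space is spanned by $1_{\{0\}},1,f,f^2,f^3$, where $f=\omega\circ u$ and $f^2=\overline f$.

By~\eqref{T}, the values of $Tf$ lie in $\mZ[\epsilon]$, where $\epsilon$ is a primitive complex cube root of unity. Since $\overline Tu=0$, they are divisible by a generator $\pi$ of the ideal $\mathfrak p\cap\mZ[\epsilon]$. Here $|\pi|^2=p$. Set $g=Tf/\pi$. By Parseval's identity,
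$$
\sum_{L\in P}|g(v_L)|^2=|D|.
$$
If $w\ne0$ lies on a line of $D$, then $Tf(w)$ is a sum of $|D|-1$ cube roots of unity. So the values of $g$ at all such $w$ lie in one nonzero class modulo $1-\epsilon$. By the displayed equality they are units, and $g$ vanishes on the other lines.

Replacing $\pi$ by $-\pi$ if necessary, we may assume that these units are cube roots of unity. Then $\overline g=g^2$ and $g^3=f^3$. Since $T\overline f=\overline{Tf}$, the transform of our function space is spanned by $1_{\{0\}},1,g,g^2,g^3$. It is closed under multiplication, so we have an S-ring. The scalars permute the three nonzero level sets of $u$ transitively, so $m(D)=3$.
\end{proof}

Now let $p\ge37$. If $p\equiv1\pmod4$, let $x,y$ be the coordinates on $G$ and $n=(p-1)/4$. If $p\equiv3\pmod4$, identify $G$ with $\mF_{p^2}$ and set $x(v)=v$, $y(v)=v^p$ and $n=(p+1)/4$. In both cases $x,y$ are independent linear forms over $k$, and $N-n\ge3$.

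Let $D$ be the set of lines on which $xy$ is nonzero. Then $|D|=p\mp1\not\equiv1\pmod3$. Over $D$, the values of $(xy)^N$ are cube roots of unity, and those of $\psi=(x/y)^n$ are all the fourth roots of unity. Let $\iota,\varepsilon\in k^*$ have orders $4$ and $3$. The function
$$
\chi=\frac{2+(1-\iota)\psi+(1+\iota)\psi^{-1}}4
$$
equals $1$ where $\psi\in\{1,\iota\}$, and $0$ where $\psi\in\{-1,-\iota\}$. (For $p\equiv3\pmod4$ this is the partition that defines the Peisert graph~\cite{Pe}.) Set
$$
u=(xy)^N\bigl(\varepsilon+(1-\varepsilon)\chi\bigr)=(xy)^{N-n}\bigl(\beta_1x^{2n}+\beta_2x^ny^n+\beta_3y^{2n}\bigr),
$$
where $\beta_1=(1-\varepsilon)(1-\iota)/4$, $\beta_2=(1+\varepsilon)/2$ and $\beta_3=(1-\varepsilon)(1+\iota)/4$ are all nonzero. This form satisfies the hypothesis of Lemma~\ref{cubic}. We obtain an S-ring of rank at most~$5$, in which $X=\{v:u(v)=1\}$ is a basic set over a split block. By Lemma~\ref{mod}, it remains to show that $X$ is not an orbit of a subgroup of $\GL_2(p)$.

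Let $\gamma\in\GL_2(p)$ preserve $X$. Then it preserves all sets $\lambda X$, so $u\circ\gamma=u$ as functions, and hence as forms. The factors $x$ and $y$ have multiplicity at least $3$ in $u$. Every other linear factor has multiplicity at most $2$, because the trinomial is a product of two square-free binomials. So $\gamma$ fixes or interchanges $x$ and $y$ up to scalars.

Since $\beta_2\ne0$, it follows that $\gamma$ fixes the monomial $(xy)^N$. Thus it preserves the function $u/(xy)^N$. This function takes both values $1$ and $\varepsilon$ on $X$, because $X$ meets every line of $D$. Therefore the stabilizer of $X$ in $\GL_2(p)$ is not transitive on $X$.\qed

\end{document}
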